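# Stability of Steady States in Dynamic Settings: A Path-Comparison Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Pouzo and Rodríguez-Clare (2025) study one-dimensional dynamic programs whose payoff is increasing in the current state and supermodular, but possibly non-concave and kinked. Their main theorem says that a generic interior steady state is a root of a *locator function*, and is stable or unstable according to the slope of that function. I give a short proof from two elementary comparisons of feasible paths. The proof takes no derivative of the value function and does not use monotonicity of the policy in the state or the implicit function theorem. An example shows that the theorem's genericity hypothesis cannot be dropped.

## 1. Introduction

A planner with a non-concave payoff may face several steady states, and one would like to know which of them attract optimal paths without solving her problem. Huang, Pouzo and Rodríguez-Clare (2025), henceforth HPR, answer this question with the locator function

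$$\mathcal L(s,\delta)=\pi_2(s,s)+\delta\,\pi_1(s,s),$$

where $\pi$ is the per-period payoff, $\delta$ is the discount factor, and subscripts denote partial derivatives. By their Theorem 1, a generic interior steady state is a root of $\mathcal L(\cdot,\delta)$. It is stable if the slope there is negative and unstable if the slope is positive.

This note proves that theorem more simply. I keep HPR's idea of varying the discount factor, but use the resulting steady states as *barriers*. Each state $x$ near the given steady state is itself a steady state for a planner with some discount factor $\rho$, and $\mathcal L(x,\delta)$ has the sign of $\delta-\rho$. A less patient planner never overtakes a more patient one. So optimal paths cannot cross $x$ upward if $\mathcal L(x,\delta)<0$, or downward if $\mathcal L(x,\delta)>0$. Both stability and instability follow.

Section 2 sets out the model and Section 3 states and proves the theorem. Section 4 discusses earlier work and the hypotheses, and Section 5 concludes. The Appendix proves the two lemmas and treats the endpoint $\delta=0$.

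## 2. Environment

The state space is an interval $\mathbb S\subseteq\mathbb R$. The payoff $\pi:\mathbb S^2\to\mathbb R_+$ is bounded; Section 4 covers HPR's unbounded extension. The constraint correspondence is $\Upsilon:\mathbb S\rightrightarrows\mathbb S$, and $\Upsilon^o(s)$ is the interior of $\Upsilon(s)$. The following assumptions are implied by HPR's Assumptions 1 and 2.

**Assumption 1.** The payoff $\pi$ is continuous, and:

- (i) it is strictly increasing in its first argument, with one-sided derivatives satisfying $\partial_1^-\pi\le\partial_1^+\pi$;
- (ii) it is differentiable in its second argument;
- (iii) $\pi_2(s,s')$ is strictly increasing in $s$, and $\partial_1^{\pm}\pi(s,s')$ are strictly increasing in $s'$.

**Assumption 2.**

- (i) $\Upsilon$ is continuous and its values are non-empty compact intervals.
- (ii) If $a<b$, then $\Upsilon(a)\subseteq\Upsilon(b)$.
- (iii) If $a\le b$, $u\in\Upsilon(a)$ and $v\in\Upsilon(b)$, then $\min\{u,v\}\in\Upsilon(a)$ and $\max\{u,v\}\in\Upsilon(b)$.

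For $\delta\in[0,1)$, the value function solves

$$V(s,\delta)=\max_{s'\in\Upsilon(s)}\{\pi(s,s')+\delta V(s',\delta)\},$$

and $\Gamma(s,\delta)$ is the set of maximizers. A path $z=(z_t)_{t\ge0}$ is *feasible* if $z_{t+1}\in\Upsilon(z_t)$ for all $t$, and *$\delta$-optimal* if $z_{t+1}\in\Gamma(z_t,\delta)$ for all $t$. Its payoff from date $t$ onward is

$$U_t(z,\delta):=\sum_{k\ge0}\delta^k\pi(z_{t+k},z_{t+k+1}).$$

From dynamic programming I need only that the problem is well posed (Stokey, Lucas and Prescott, 1989, Theorems 4.2–4.6). That is, the Bellman equation has a unique bounded continuous solution, $\Gamma$ has non-empty values, and

$$U_t(z,\delta)\le V(z_t,\delta)\ \text{ for feasible }z,\ \text{ with equality if }z\text{ is }\delta\text{-optimal}.\tag{1}$$

Call a state $x$ *interior* if $x\in\Upsilon^o(x)$. Every sufficiently small open interval $N$ around an interior state satisfies

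$$N\subseteq\Upsilon(s)\quad\text{for all }s\in N.\tag{2}$$

Indeed, take $\varepsilon>0$ with $x\pm2\varepsilon\in\Upsilon(x)$. By continuity, for $s$ near $x$ the interval $\Upsilon(s)$ has a point below $x-\varepsilon$ and a point above $x+\varepsilon$. Note that all points of such an $N$ are interior.

## 3. Analytical Results

### 3.1 Steady States and the Locator Function

The definitions in this subsection are HPR's.

**Steady states.** A state $e$ is a *steady state at $\delta$* if $\Gamma(e,\delta)=\{e\}$. It is *generic* if it lies on a local branch of steady states. This means that there is a continuous map $q$ on a neighborhood of $\delta$ in $[0,1)$ such that $q(\delta)=e$ and each $q(\rho)$ is a steady state at $\rho$. Genericity is a standing hypothesis in HPR. They impose it in their Section 3.2 and use it in this form in their Lemma 3.4 and Remark A.2.

**Stability of steady states.** A steady state $e$ is *stable* if all $\delta$-optimal paths starting in some open interval around $e$ converge to $e$. Otherwise it is *unstable*.

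**The locator function.** For $\delta>0$, $\mathcal L(s,\delta):=\pi_2(s,s)+\delta\pi_1(s,s)$ is defined wherever $\pi_1(s,s)$ exists. For $\delta=0$ it is $\pi_2(s,s)$. Its derivative in $s$ is written $\mathcal L_1$.

**Main result.**

**Theorem 1** (HPR). *Let Assumptions 1 and 2 hold, and let $e$ be an interior steady state at $\delta\in[0,1)$. Then:*

1. *$\mathcal L(e,\delta)=0$.*
2. *If $e$ is generic and $\mathcal L_1(e,\delta)<0$, then $e$ is stable.*
3. *If $e$ is generic and $\mathcal L_1(e,\delta)>0$, then $e$ is unstable.*

### 3.2 Proof of Theorem 1

The first lemma comes from changing a path at a single date.

**Lemma 3.1.** *If a $\delta$-optimal path converges to an interior state $x$, then $\mathcal L(x,\delta)$ is defined and equals zero. If also $\delta>0$, then $\pi_1(x,x)>0$.*

*Proof.* In Appendix A.1. ∎

The second comes from replacing two paths by their pointwise minimum and maximum.

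**Lemma 3.2.** *Let $0\le\alpha<\beta<1$, let $y$ be an $\alpha$-optimal path, and let $z$ be a $\beta$-optimal path. If $y_0\le z_0$, then $y_t\le z_t$ for all $t$.*

*Proof.* In Appendix A.2. ∎

Part 1 is Lemma 3.1 applied to the constant path at $e$. For parts 2 and 3, choose $N$ around $e$ as in (2). Since $\mathcal L(e,\delta)=0\ne\mathcal L_1(e,\delta)$, we may take $N$ so small that, wherever $\mathcal L(\cdot,\delta)$ is defined in $N$,

$$\operatorname{sign}\mathcal L(x,\delta)=\operatorname{sign}\big[\mathcal L_1(e,\delta)\,(x-e)\big].\tag{3}$$

Assume $\delta>0$; Appendix A.3 covers $\delta=0$.

**Barriers.** Restrict $q$ to an open interval $J\subseteq(0,1)$ around $\delta$ with $q(J)\subseteq N$. For $\rho\in J$ and $x=q(\rho)$, the constant path at $x$ is $\rho$-optimal. Lemma 3.1 gives $\mathcal L(x,\rho)=0$ and $\pi_1(x,x)>0$, so

$$\mathcal L(x,\delta)=(\delta-\rho)\,\pi_1(x,x)\quad\text{has the sign of }\delta-\rho.\tag{4}$$

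By (3) and (4), $q$ takes values on both sides of $e$. As $q$ is continuous, $q(J)$ contains an open interval $I$ around $e$.

Take any $x=q(\rho)\in I$. By (4), Lemma 3.2 applied to a $\delta$-optimal path and the constant path at $x$ gives:

- **(a)** If $\mathcal L(x,\delta)<0$, then $\delta<\rho$, so a $\delta$-optimal path that starts at or below $x$ stays at or below $x$.
- **(b)** If $\mathcal L(x,\delta)>0$, then $\delta>\rho$, so a $\delta$-optimal path that starts at or above $x$ stays at or above $x$.

**Negative slope.** By (3), statement (a) applies to every $x\in I$ above $e$, and (b) to every $x\in I$ below $e$. Let $s\in I$ and $s'\in\Gamma(s,\delta)$. Letting $x\downarrow\max\{s,e\}$ in (a) and $x\uparrow\min\{s,e\}$ in (b) yields

$$\min\{s,e\}\le s'\le\max\{s,e\}.\tag{5}$$

So every $\delta$-optimal path starting in $I$ is monotone and stays between its initial state and $e$. Its limit lies in $I$ and is a root of $\mathcal L(\cdot,\delta)$ by Lemma 3.1. By (3), the limit is $e$. This proves part 2.

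**Positive slope.** Now (a) applies to every $x\in I$ below $e$. An optimal path from such an $x$ never rises above $x$, so it does not converge to $e$. Since $x$ can be arbitrarily close to $e$, this proves part 3. ∎

## 4. Remarks

**Relationship with the original proof.** HPR obtain part 1 from an envelope theorem for the non-smooth value function (their Proposition 3.1 and Corollary 3.1). For parts 2 and 3 they proceed in four steps:

- They differentiate $V$ in $\delta$ (Lemma OA.2.6).
- They apply the Milgrom–Shannon theorem in the state and then in $\delta$ (Lemmas OA.3.3 and OA.3.4).
- They characterize limits and basins through $\Gamma$ (Propositions 3.2 and OA.3.1).
- They sign the movement of stable and unstable steady states (Lemma 3.4) and match it with the implicit function theorem.

Here Lemma 3.1 replaces the envelope theorem, and Lemma 3.2 with the barriers replaces the four steps. Some hypotheses also drop out: uniform differentiability of $\pi$, finiteness of the set of kinks, and HPR's Assumption 3 on the other roots of $\mathcal L$.

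The numbering and this comparison refer to the arXiv version. A revision dated June 2026 announces the same result in its abstract; I have not examined its proof.

**Other related literature.** Inferring stability from a change in the discount factor is HPR's idea, which they relate to Samuelson's (1947) correspondence principle. Echenique (2002, 2004) develops that principle for models with complementarities.

I do not claim the content of either lemma as new. Lemma 3.1 is the variational derivation of the Euler equation, together with the familiar fact that a maximum cannot occur at a convex kink. Results like Lemma 3.2, in which patience raises the optimal path, appear in Amir, Mirman and Perkins (1991), Amir (1996), and Quah and Strulovici (2013). The proof below combines the lattice exchange of Topkis (1978) with Abel summation, which compares discount factors through continuation values in the spirit of Quah and Strulovici. What this note adds is the barrier argument, which shows that these two facts suffice for the theorem.

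**On the role of genericity.** Part 2 is false without HPR's standing hypothesis. The following example uses the device of Boldrin and Montrucchio (1986) for building a payoff with a prescribed policy. Let $\mathbb S=\Upsilon(s)=[-1,1]$, which can be translated if non-negative states are wanted. Set $\delta=4/5$ and

$$g(s)=\frac{4s-s^3}{3},\qquad \pi(s,s')=8+3s-\frac{12}{5}s'-\frac12\big(s'-g(s)\big)^2 .$$

The map $g$ sends $\mathbb S$ onto itself, with $1/3\le g'\le4/3$. Hence $\pi>0$, $\pi_1\ge3-8/3>0$ and $\pi_{12}=g'>0$, so Assumptions 1 and 2 hold, including in HPR's form. The linear terms telescope:

$$U_0(z,\delta)=40+3z_0-\frac12\sum_{t\ge0}\delta^t\big(z_{t+1}-g(z_t)\big)^2 .$$

Thus $\Gamma(s,\delta)=\{g(s)\}$. The interior steady state $0$ is unstable, because $|g(s)|>|s|$ for $0<|s|<1$. However,

$$\mathcal L(s,\delta)=\big(g(s)-s\big)\big(1-\delta g'(s)\big)=\frac{s(1-s^2)(12s^2-1)}{45}.$$

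All five roots are simple, as HPR's Assumption 3 requires, and $\mathcal L_1(0,\delta)=-1/45<0$.

**On the role of Assumption 2(ii).** This assumption enters only in the first step of Appendix A.2, to show that $V$ is strictly increasing in the state. The proof therefore also covers HPR's applications in which that property is verified by other means.

**State space.** For unbounded problems HPR impose a growth condition. For each $\delta$ it provides a continuous $\varphi>0$ and constants $K$ and $a<1$ such that $\pi(s,s')\le K\varphi(s)$ and $\delta\varphi(s')\le a\varphi(s)$ whenever $s'\in\Upsilon(s)$. Then $\delta^t\pi(z_t,z_{t+1})\le Ka^t\varphi(z_0)$ along feasible paths, so every $U_t$ is finite. The usual contraction argument in the norm $\sup|f|/\varphi$ gives well-posedness and (1). Boundedness was used for nothing else, so the proof applies unchanged.

## 5. Conclusion

Near a generic interior steady state at which the locator function has non-zero slope, the sign of $\mathcal L(x,\delta)$ tells whether the planner is more or less patient than one who would remain at $x$ forever. Since patience orders optimal paths, this sign determines the direction in which $x$ can be crossed, and hence whether the steady state is stable.

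## A. Appendix: Proofs

### A.1 Proof of Lemma 3.1

Let $z$ be a $\delta$-optimal path converging to $x$. Take $N$ around $x$ as in (2) and fix $w\in N$. For large $t$, both $z_t$ and $z_{t+2}$ lie in $N$, so replacing $z_{t+1}$ by $w$ leaves the path feasible. By (1),

$$\pi(z_t,w)+\delta\pi(w,z_{t+2})\le\pi(z_t,z_{t+1})+\delta\pi(z_{t+1},z_{t+2}).$$

Letting $t\to\infty$ shows that $x$ maximizes $w\mapsto\pi(x,w)+\delta\pi(w,x)$ on $N$. Therefore

$$\pi_2(x,x)+\delta\,\partial_1^+\pi(x,x)\le0\le\pi_2(x,x)+\delta\,\partial_1^-\pi(x,x).$$

Since $\partial_1^-\pi\le\partial_1^+\pi$, both inequalities are equalities. So $\pi_1(x,x)$ exists if $\delta>0$, and $\mathcal L(x,\delta)=0$ in all cases. Finally, for any $w<x$ in $N$, parts (iii) and (i) of Assumption 1 give $\partial_1^+\pi(x,x)>\partial_1^+\pi(x,w)\ge0$. ∎

### A.2 Proof of Lemma 3.2

First, $V(\cdot,\alpha)$ is strictly increasing. If $a<b$ and $u\in\Gamma(a,\alpha)$, then $u\in\Upsilon(b)$, so

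$$V(b,\alpha)\ge\pi(b,u)+\alpha V(u,\alpha)>\pi(a,u)+\alpha V(u,\alpha)=V(a,\alpha).$$

Let $m_t=\min\{y_t,z_t\}$ and $M_t=\max\{y_t,z_t\}$. Both paths are feasible by Assumption 2(iii). By (1),

$$D_t:=U_t(y,\alpha)-U_t(m,\alpha)\ge V(y_t,\alpha)-V(m_t,\alpha)\ge0,$$

and the last inequality is strict if $y_t>z_t$. It thus suffices to show that every $D_t$ is zero.

By Assumption 1(iii), $\pi(b,\cdot)-\pi(a,\cdot)$ is increasing when $a<b$. In other words $\pi$ is supermodular, so

$$\pi(y_t,y_{t+1})-\pi(m_t,m_{t+1})\le\pi(M_t,M_{t+1})-\pi(z_t,z_{t+1}).$$

Multiply by $\beta^t$ and sum. Since $z$ is $\beta$-optimal and $M_0=z_0$,

$$U_0(y,\beta)-U_0(m,\beta)\le U_0(M,\beta)-U_0(z,\beta)\le0.\tag{6}$$

Every feasible path $p$ satisfies

$$U_0(p,\beta)=U_0(p,\alpha)+(\beta-\alpha)\sum_{t\ge1}\beta^{t-1}U_t(p,\alpha).$$

Indeed, all terms are non-negative, and the coefficient of $\pi(p_n,p_{n+1})$ on the right is $\alpha^n+(\beta-\alpha)\sum_{t=1}^n\beta^{t-1}\alpha^{n-t}=\beta^n$. Applying this identity to $y$ and $m$ turns (6) into

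$$D_0+(\beta-\alpha)\sum_{t\ge1}\beta^{t-1}D_t\le0.$$

The weights are positive and each $D_t\ge0$, so every $D_t$ is zero. ∎

### A.3 Parts 2 and 3 of Theorem 1 when $\delta=0$

Take $N$ satisfying (2) and (3).

Suppose $\mathcal L_1(e,0)<0$. By Berge's maximum theorem, the maximizers of a continuous function over a continuous compact-valued correspondence vary upper hemicontinuously. Since $\Gamma(e,0)=\{e\}$, there is thus an open interval $I\subseteq N$ around $e$ with $\Gamma(s,0)\subseteq N$ for all $s\in I$. For $s\in I$ and $s'\in\Gamma(s,0)$, (2) gives the first-order condition $\pi_2(s,s')=0$. Hence

$$\mathcal L(s',0)=\pi_2(s',s')-\pi_2(s,s')$$

has the sign of $s'-s$. By (3) it also has the sign of $e-s'$. This gives (5), and stability follows as in Section 3.2.

Suppose $\mathcal L_1(e,0)>0$. Relation (4) still holds for small $\rho>0$, so $q(\rho)<e$ by (3). By Lemma 3.2, a $0$-optimal path from $q(\rho)$ never rises above $q(\rho)$. Since $q(\rho)\to e$ as $\rho\downarrow0$, the steady state $e$ is unstable. ∎
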